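\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}

\title{A short proof of the sharp bound for $3$-uniform set systems with VC-dimension $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of the theorem of Wang, Xu and Zhang that, for $n\ge 7$, a $3$-uniform set system on $[n]$ with VC-dimension at most $2$ has at most $\binom{n-1}{2}+1$ members.
\end{abstract}

\section{Introduction}
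A set $X$ is \emph{shattered} by a set system $\cF$ if each subset of $X$ has the form $F\cap X$ with $F\in\cF$. The maximum size of a shattered set is the \emph{VC-dimension} of $\cF$. By the theorem of Sauer~\cite{Sauer}, Shelah~\cite{Shelah}, and Vapnik and Chervonenkis~\cite{VC}, the largest set systems on $[n]$ with VC-dimension at most $d$ have $\sum_{i=0}^{d}\binom{n}{i}$ members. The uniform version of the problem has proved much harder.

\begin{ques}\label{question}
Let $d\ge 2$ and $n\ge 2d+2$. How many $(d+1)$-element subsets of $[n]$ can one choose without shattering a set of size $d+1$?
\end{ques}

Frankl and Pach~\cite{FP} proved the upper bound $\binom{n}{d}$ in 1984. After improvements in~\cite{MZ,GXYZZ}, Chao, Xu, Yip and Zhang~\cite{CXYZ} obtained $\binom{n-1}{d}+o(n^{d-1})$ for fixed $d$, and Yang and Yu~\cite{YY} reduced the error term to $O_d(n^{d-2})$.

As for lower bounds, Ahlswede and Khachatrian~\cite{AK} constructed a system of size $\binom{n-1}{d}+\binom{n-4}{d-2}$, which Mubayi and Zhao~\cite{MZ} conjectured to be optimal. Tran and Xu~\cite{TX}, and independently Zhao and Ge~\cite{ZG}, recently found larger systems for $d\ge 3$. For $d=2$, however, Wang, Xu and Zhang showed that the construction is optimal as soon as $n\ge 7$.

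\begin{theorem}[\cite{WXZ}]\label{thm:WXZ}
For every $n\ge 7$, a set system $\cF\subseteq\binom{[n]}{3}$ with VC-dimension at most $2$ has at most $\binom{n-1}{2}+1$ members.
\end{theorem}

Their proof, the only one we are aware of, settles $n=7$ by an exhaustive computer search. Its inductive step is a long case analysis, organized by the maximum degree of an auxiliary graph and the transversal number of an auxiliary intersecting family. A further search shows that the maximum for $n=6$ is $13$.

The purpose of this note is to prove all of this by one short argument, which needs no computation and no outside result. We prove the bound in the following form.

\begin{theorem}\label{thm:main}
For every $n\ge 5$, a set system $\cF\subseteq\binom{[n]}{3}$ with VC-dimension at most $2$ satisfies
\[
|\cF|\le g(n):=\max\bigg\{3n-5,\ \binom{n-1}{2}+1\bigg\}.
\]
\end{theorem}

Since $g(n)=\binom{n-1}{2}+1$ for $n\ge 7$, this contains Theorem~\ref{thm:WXZ}. It also gives the bound $g(6)=13$. The new idea is to reduce, by a parity argument, to systems containing a \emph{tetrahedron}, that is, all four triples on some four points. A single tetrahedron then controls the whole system.

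Several ingredients come from earlier work. We use witnesses as in~\cite{MZ,CXYZ,WXZ}, and the degree condition and the bound on the number of triples through a pair in Section~\ref{sec:find} are obtained as in~\cite{WXZ}. Completing three triples to a tetrahedron, and counting members by their intersection with it, both occur in a special situation in~\cite[Claims 2.9 and 2.11]{WXZ}. The description of two members with a common singleton witness appears in~\cite[Claim 2.7]{WXZ} and~\cite[Lemma 2.4]{YY}, and the latter paper also uses a charging scheme with half weights. Everything we need is proved below.

\section{Proof of Theorem~\ref{thm:main}}
Call $\cF\subseteq\binom{[n]}{3}$ a \emph{counterexample} if it has VC-dimension at most $2$ and $|\cF|>g(n)$. Suppose that counterexamples exist, and fix the least $n\ge5$ for which there is one. As $g(5)=\binom{5}{3}$, we have $n\ge 6$. The following two lemmas contradict each other, and so prove the theorem.

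\begin{lemma}\label{lem:find}
Some counterexample on $[n]$ contains a tetrahedron.
\end{lemma}

\begin{lemma}\label{lem:count}
No counterexample on $[n]$ contains a tetrahedron.
\end{lemma}

\subsection{Notation and basic observations}
We write $xy$ for $\{x,y\}$ and $xyz$ for $\{x,y,z\}$, and $|G|$ for the number of edges of a graph $G$. The word \emph{member} refers to $\cF$ unless another system is named. A \emph{witness} of a member $A$ is a set $B\subsetneq A$ such that $F\cap A\ne B$ for all $F\in\cF$. A shattered triple must itself be a member, so $\cF$ has VC-dimension at most $2$ if and only if every member has a witness. For a member $xyz$,
\begin{itemize}[nosep]
\item $xy$ is a witness if and only if it is \emph{private}, that is, it lies in exactly one member;
\item $\{x\}$ is a witness if and only if every member containing $x$ contains $y$ or $z$;
\item $\emptyset$ is a witness if and only if $xyz$ meets every member.
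\end{itemize}
Put $r:=n-4\ge 2$ and $M:=\max\{3,\binom{r}{2}\}$. Then
\begin{equation}\label{eq:M}
g(n)=4+3r+M,\qquad M\ge r,\qquad M\ge\binom{r-1}{2}+2.
\end{equation}

\begin{claim}\label{claim:degree}
In any counterexample on $[n]$, every point lies in at least four members.
\end{claim}
\begin{poc}
By the minimality of $n$, at most $g(n-1)\le g(n)-3$ members avoid a given point.
\end{poc}

\subsection{Overview of the argument}
More than $\binom{n-1}{2}$ triples always include a nonempty subsystem that covers each pair an even number of times. In Section~\ref{sec:find} we use such a subsystem to create a tetrahedron by adding one triple and deleting at most one. In Sections~\ref{sec:structure} and~\ref{sec:count} we count around the tetrahedron, following the three terms of $g(n)=4+3r+M$: its four triples, three members for each outside point, and one member for each outside pair. At most three outside points exceed their share, each by one, and we show that the term $M$ absorbs this excess.

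\subsection{Finding a tetrahedron}\label{sec:find}
\begin{proof}[Proof of Lemma~\ref{lem:find}]
Let $\cF$ be a counterexample on $[n]$. We may assume that it contains no tetrahedron. Regard each triple as the edge set of a triangle in $K_n$, and thus as a vector over $\mathbb{F}_2$. The triangle $abc$ is the sum of the triangles $1ab$, $1ac$ and $1bc$, so the $\binom{n-1}{2}$ triangles through the point $1$ span all the others. As $|\cF|>\binom{n-1}{2}$, there is a nonempty $\cZ\subseteq\cF$ that covers every pair an even number of times. In particular, no member of $\cZ$ has a private pair.

\medskip\noindent\textbf{Case 1: some $xyz\in\cZ$ has the witness $\{x\}$.}
The pair $xy$ lies in another triple $xyw\in\cZ$. The pair $xw$ also lies in another triple of $\cZ$, which must be $xzw$ because $\{x\}$ is a witness. Hence $yzw\notin\cF$, and so $\cZ$ contains triples $yzs$ and $ywp$ with $s,p\notin\{x,y,z,w\}$.

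By Claim~\ref{claim:degree} there is a fourth member through $x$. By the symmetry between $y$ and $z$, we may assume that it is $xyt$ with $t\notin\{z,w\}$. The members $xyt$, $yzs$ and $ywp$ meet $xzw$ in its three singletons, so the witness of $xzw$ is $\emptyset$. Thus every member avoiding $x$ meets $zw$, while every member containing $x$ meets $yz$. It follows that $yzw$ meets every member. Set
\[
\cF':=\big(\cF\setminus\{xys,xzs\}\big)\cup\{yzw\}.
\]
The triples $xys$ and $xzs$ are not both in $\cF$, since they would form a tetrahedron with $xyz$ and $yzs$. Hence $|\cF'|\ge|\cF|$.

In $\cF'$ the triple $yzw$ has the witness $\emptyset$. Every other $A\in\cF'$ keeps its witness, because $A\cap yzw=A\cap F$ for some $F\in\cF$. Indeed, if $x\notin A$, then one of $xyz,xyw,xzw$ serves as $F$. If $A$ is one of these three triples, then $A\cap yzw$ is a pair that is not private. Otherwise $A$ is $xyq$ or $xzq$ with $q\notin\{y,z,w,s\}$, and we take $F=yzs$. So $\cF'$ is a counterexample, and it contains the tetrahedron on $\{x,y,z,w\}$.

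\medskip\noindent\textbf{Case 2: no member of $\cZ$ has a singleton witness.}
We show that this case cannot occur. Each member of $\cZ$ now meets every member of $\cF$. If a pair $xy$ were in four triples $xyz_1,\dots,xyz_4\in\cZ$, then every member would meet $xy$, and $\{z_1\}$ would be a witness of $xyz_1$. So every pair is covered zero or two times by $\cZ$, and each \emph{link} $\{yz:xyz\in\cZ\}$ is a union of vertex-disjoint cycles.

A member avoiding $x$ meets all edges of the link of $x$. If $yz$ is such an edge, then the second triple of $\cZ$ through $yz$ avoids $x$ and meets at most five edges of the link. Hence every nonempty link is a cycle of length $3$, $4$ or $5$. If the link of $x$ is a triangle $yzw$ and the link of $y$ is also a triangle, then we have a tetrahedron. So we may choose $x$ whose link has length $4$ or $5$.

Suppose that the length is $5$. Exactly five triples meet all edges of the cycle, namely the complements in its vertex set of the five nonadjacent pairs. Each edge lies in just one of them, so all five belong to $\cZ$. The only pairs meeting all five are the edges of the cycle. Therefore $|\cF|=10\le g(n)$, a contradiction.

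Suppose that the link is the $4$-cycle $a,u,b,v$. Every member avoiding $x$ contains $ab$ or $uv$, so by symmetry we may assume that the second triple of $\cZ$ through $au$ is $abu$. Then $auv\notin\cZ$, and the second triple through $av$ is $abv$. Thus $\cZ$ contains all six triples made of one of $u,v$ and two of $a,b,x$. A triple meeting all six contains $uv$ or at least two of $a,b,x$, which leaves $(n-2)+(3n-8)$ candidates. Having no tetrahedron, $\cF$ omits $abx$ and at least two of $uva,uvb,uvx$. By~\eqref{eq:M} we get $|\cF|\le 4n-13=3+4r\le g(n)$, again a contradiction.
\end{proof}

\subsection{Structure around a tetrahedron}\label{sec:structure}
We turn to Lemma~\ref{lem:count}. Suppose that a counterexample $\cF$ on $[n]$ contains all triples of a $4$-set $T$. We call these triples \emph{faces}, and put $R:=[n]\setminus T$, so that $|R|=r$. A member is \emph{near} if it has exactly two points in $T$, and \emph{far} if it has at most one. By~\eqref{eq:M}, the total number $N$ of near and far members satisfies
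\begin{equation}\label{eq:N}
N>3r+M.
\end{equation}

\begin{defn}
We record how the members meet $T$ and $R$ as follows.
\begin{enumerate}[(1),nosep]
\item For $v\in R$, let $G_v$ be the graph on $T$ with edge set $\{ab:abv\in\cF\}$, and let $E:=\bigcup_{v\in R}G_v$.
\item Let $H$ be the graph on $R$ formed by the pairs that lie in some member.
\item Let $S$ be the set of points of $T$ that lie in a far member.
\item A \emph{mate} of $d\in T$ is a point $a\in T\setminus S$ with $a\ne d$ and $ad\notin E$.
\end{enumerate}
\end{defn}

The witnesses of the faces and of the near members give the following restrictions.

\begin{claim}\label{claim:basic}
The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Every point of $S$ has a mate. If some member avoids $T$, then every point of $T$ has a mate.
\item $|S|\le 2$ and $|S|+|E|\le 6$.
\item If $ab$ lies on a cycle of $G_v$, then $v$ belongs to all or to none of the members disjoint from $ab$.
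\end{enumerate}
\end{claim}
\begin{poc}
For (1), let $d\in T$, and suppose that $d\in S$ or that some member avoids $T$. The face $T\setminus\{d\}$ is then disjoint from a member and has no private pair, so it has a witness $\{a\}$. No member meets $T$ in exactly $\{a\}$ or $ad$, which says that $a$ is a mate of $d$.

For (2), joining each point of $S$ to a mate gives $|S|$ distinct pairs outside $E$, since each of these pairs has exactly one point in $S$. If $|S|\ge3$, then $T\setminus S$ is a single point, which is a mate of the other three. This point lies only in three faces, contrary to Claim~\ref{claim:degree}.

For (3), the faces meet $abv$ in $\{a\}$, $\{b\}$ and $ab$, and the cycle shows that $av$ and $bv$ are not private. So $\emptyset$ or $\{v\}$ is a witness of $abv$, as required.
\end{poc}

\begin{claim}\label{claim:C4}
No graph $G_v$ contains a $4$-cycle.
\end{claim}
\begin{poc}
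Suppose that $G_v$ contains one. Each edge $e$ of the cycle is disjoint from the member formed by $v$ and the opposite edge. By Claim~\ref{claim:basic}(3), every member avoiding $v$ meets $e$. Such a member therefore contains a diagonal of the cycle. Hence there are at most $6+(|E|-4)(r-1)$ near members. Also, all far members contain $v$, so there are at most $|S|(r-1)+\binom{r-1}{2}$ of them. By Claim~\ref{claim:basic}(2) and~\eqref{eq:M},
\[
N\le 6+2(r-1)+\binom{r-1}{2}\le 2r+2+M\le 3r+M,
\]
contrary to~\eqref{eq:N}.
\end{poc}

Consequently each $G_v$ is a forest, a triangle with an isolated vertex, or a triangle with a pendant edge. In the last case we call $v$ \emph{heavy}. Let $h$ be the number of heavy points.

\subsection{Counting around a tetrahedron}\label{sec:count}

\begin{claim}\label{claim:charge}
$N\le 3r+h+|H|$.
\end{claim}
\begin{poc}
Let $D$ consist of the edges of $H$ that are not private. At most $|H|-|D|$ far members have a private pair inside $R$, and we set these aside. For each other far member $A$, choose a largest witness. It is not a subset of $T$, since the faces meet $A$ in both $\emptyset$ and $A\cap T$. So it is $\{v\}$ or $va$ with $v\in R$ and $a\in S$, and we charge $A$ to $v$. We also charge each near member to its point in $R$. It suffices to show that the number $c(v)$ of members charged to $v$ satisfies
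\begin{equation}\label{eq:charge}
c(v)\le 3+\mathbf{1}_{\{v\text{ is heavy}\}}+\tfrac12\deg_D(v),
\end{equation}
because the right-hand sides sum to $3r+h+|D|$.

Fix $v\in R$. Let $i$ be the number of points of $S$ that are isolated in $G_v$, and let $k$ be the number of far members whose chosen witness is $\{v\}$. These $k$ members have no private pair. If $va$ is a witness of a far member, then it lies in no other member, and in particular $a$ is isolated in $G_v$. Therefore $c(v)\le|G_v|+i+k$.

\smallskip
Suppose first that $k=0$. If $G_v$ is a forest, then $|G_v|+i\le 3$, where we use $|S|\le2$ if $G_v$ is empty. If $v$ is heavy, then $|G_v|+i=4$. If $G_v$ is a triangle with an isolated vertex $d$, then $|G_v|+i=3$ unless $d\in S$. But if $d\in S$, no vertex of the triangle has a mate, so every far member contains $d$ by Claim~\ref{claim:basic}(1). Then all far members were set aside, and $c(v)=3$.

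\smallskip
Suppose now that $k\ge1$. A far member with the witness $\{v\}$ meets every edge of $G_v$, so $G_v$ is empty or is a star centered at some $a\in S$. In both cases $|G_v|+i\le2$. For the empty graph this follows from $|S|\le 2$. For the star, its leaves and the isolated points of $S$ are distinct points of $T$, none of which is $a$ or a mate of $a$. This proves~\eqref{eq:charge} when $k=1$.

If $k\ge2$, then two of the $k$ members share a second point, so we may write them as $vyz$ and $vyw$. Every member through $v$ meets both $yz$ and $yw$, so it contains $y$ or equals $vzw$. Since $vz$ is not private, $vzw\in\cF$. Any further member through $v$ is of the form $vyt$ and has the private pair $vt$. There is such a member by Claim~\ref{claim:degree}, so $\{v\}$ is not a witness of $vzw$. Thus $k=2$ and $c(v)\le4$. If at least two of $y,z,w$ lie in $R$, then $\deg_D(v)\ge2$ and~\eqref{eq:charge} holds. Otherwise $z,w\in T$, as $vyz$ and $vyw$ are far. Then $S=\{z,w\}$ and $zw$ is the only edge of $G_v$, so $i=0$ and $c(v)\le3$.
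\end{poc}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
By~\eqref{eq:N} and Claim~\ref{claim:charge},
\begin{equation}\label{eq:h}
h+|H|>M.
\end{equation}
As $|H|\le M$, there is a heavy point $v$. The vertex of degree $3$ in $G_v$ has no mate, so every member meets $T$. Hence $H=\bigcup_{a\in S}H_a$, where $H_a$ is the graph on $R$ with edge set $\{xy:axy\in\cF\}$. Claim~\ref{claim:basic}(3) has two consequences for a point $u\in R$.
\begin{enumerate}[(a)]
\item If $G_u$ contains a triangle and $a\in S$, then $u$ lies in all edges of $H_a$ or in none. To see this, apply the claim to an edge of the triangle that avoids $a$.
\item If $u$ is heavy, then the pendant edge of $G_u$ lies in no $G_{u'}$ with $u'\neq u$. To see this, apply the claim to the edge of the triangle that is disjoint from the pendant edge.
\end{enumerate}
By (b), the $h$ pendant edges and the three edges of the triangle in $G_v$ are all distinct. So $|E|\ge h+3$, and Claim~\ref{claim:basic}(2) gives $h+|S|\le3$. If $S$ were empty, we would have $h+|H|=h\le 3\le M$. Thus $|S|\in\{1,2\}$.

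Suppose that $S=\{a\}$. Then $h\le2$, so $|H|\ge M-1$ by~\eqref{eq:h}. Since $M-1\ge2$ and $M-1>\binom{r-1}{2}$, the graph $H=H_a$ has at least two edges and no isolated vertex. By (a), every heavy point lies in all its edges. Hence $h=1$ and $|H|\le r-1$, so $h+|H|\le r\le M$, contrary to~\eqref{eq:h}.

Suppose that $S=\{a,b\}$. Then $h=1$, and $E=G_v$ because $|E|\le 4$. By~\eqref{eq:h} we have $|H|\ge M$, so $H$ is complete and $r\ge3$. Some edge of $H$ avoids $v$, say an edge of $H_b$. By (a), $v$ is isolated in $H_b$, and so $H_a$ consists of exactly the $r-1$ edges at $v$. In particular $H_a$ and $H_b$ share no edge, and there are $|H|=M$ far members. Every $u\in R\setminus\{v\}$ lies in some but not all edges of $H_a$, so $G_u$ has no triangle by (a). By (b), $G_u$ is contained in the triangle of $G_v$, and hence $|G_u|\le2$. Therefore
\[
N\le 4+2(r-1)+M\le 3r+M,
\]
contrary to~\eqref{eq:N}. This proves Lemma~\ref{lem:count}, and with it Theorem~\ref{thm:main}.
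\end{proof}

\section{Concluding remarks}
The term $3n-5$ accounts for the exceptional values at $n=5$ and $n=6$, and it comes from a construction. For $n\ge6$, take the $3n-8$ triples with at least two points in $\{1,2,3\}$, and add $\{i\}\cup e_i$ for $i=1,2,3$, where $e_1,e_2,e_3$ are distinct pairs in $[n]\setminus\{1,2,3\}$. The triple $123$ has the witness $\emptyset$, and each $e_i$ is private. For $1\le i<j\le3<u$, exactly one member avoids $ij$, so $\emptyset$ or $\{u\}$ is a witness of $iju$. Up to relabeling, the systems of size $13$ on $[6]$ and of size $16$ on $[7]$ displayed in~\cite{WXZ} both have this form. Together with $\binom{[5]}{3}$ and the construction in~\cite{AK}, this shows that Theorem~\ref{thm:main} is sharp for every $n\ge5$.

The first step of our proof is available for every $d$: more than $\binom{n-1}{d}$ sets of size $d+1$ always include a nonempty subsystem covering each $d$-set an even number of times. We do not know whether this helps with Question~\ref{question} for $d=3$, where Tran and Xu~\cite{TX} conjecture that the answer is $\binom{n-1}{3}+n-3$ for large $n$.

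\end{document}
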